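# Global well-posedness for the boson star equation with infinite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional boson star equation is globally well-posed in $H^s$ for $s>1/4$, and for radial data in the scaling critical space $L^2$, if the mass is below the Chandrasekhar limit. The first result rests on an almost conservation law. For the second we remove a small rough part of the solution and apply an energy identity localized near a light cone to the rest.

## 0 Introduction

We study the equation
$$iu_t=\sqrt{m^2-\Delta}\,u+\kappa Vu,\qquad V=|x|^{-1}*|u|^2,\qquad u(0)=u_0 \tag{0.1}$$
on $\mathbb R\times\mathbb R^3$, where $m\ge0$ and $\kappa=\pm1$. The case $\kappa=-1$ describes boson stars. Sufficiently smooth solutions conserve the mass $\|u\|^2=\|u\|_{L^2}^2$ and the energy
$$E(u)=(\sqrt{m^2-\Delta}\,u,u)+\frac\kappa2\mathcal D(u),\qquad \mathcal D(u)=\int V|u|^2dx .$$
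The Chandrasekhar mass $M_c$ is the largest number for which $\frac12\mathcal D(f)\le M_c^{-1}\|f\|^2\||D|^{1/2}f\|^2$ holds for all $f$. Put $M_*=M_c$ if $\kappa=-1$ and $M_*=\infty$ if $\kappa=1$.

Our main results are global well-posedness for all data with $\|u_0\|^2<M_*$ and
$$u_0\in H^s,\ s>1/4,\qquad\text{or}\qquad u_0\in H^s\text{ radial},\ s\ge0 .$$

For $s\ge1/2$ this is due to Lenzmann [L]; see also Cho and Ozawa [CO]. If $\kappa=-1$, there are smooth radial solutions of any mass above $M_c$ which blow up in finite time, by Fröhlich and Lenzmann [FL]. Herr and Lenzmann [HL] proved local well-posedness for $s>1/4$, and for $s>0$ in the radial case. They also showed that the flow map is not $C^3$ for $s<1/4$. Herr and Tesfahun [HT] obtained global solutions for small radial data and $s>0$ when $|x|^{-1}$ is replaced by a Yukawa potential. For (0.1) itself we know of no earlier global result below $H^{1/2}$.

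Thus we globalize both ranges of [HL] completely and add the radial endpoint $s=0$. At that endpoint, well-posedness means that the flow of smooth solutions has a unique continuous extension. We do not claim uniqueness among all distributional solutions.

Separating a regular part from a small rough part is Bourgain's idea [B]. For general data we use it in the form of an almost conservation law, following Colliander, Keel, Staffilani, Takaoka and Tao [CKSTT]. In radial $L^2$ we apply it at the scale where the mass would concentrate. This argument by contradiction is in the spirit of Kenig and Merle [KM]. The necessary stability estimate uses a frequency-dependent gauge, as in Tao's work on the Benjamin–Ono equation [T], and norms along characteristics of the kind used for one-dimensional Dirac equations [Can].

Section 1 contains the nonlinear estimates and section 2 the almost conservation law. Sections 3 to 5 concern radial solutions: we compare two solutions, localize the energy, and exclude concentration. The theorems are stated and proved in section 6.

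We use the following known facts.

**(F1)** [L] If $u_0\in H^\infty$ and $\|u_0\|^2<M_*$, then (0.1) has a unique solution in $C(\mathbb R,H^\infty)$, and it conserves mass and energy. We call such data and solutions *regular*.

**(F2)** [HL] Let $s>1/4$, or let $s>0$ and restrict to radial functions. For each ball in $H^s$ there is $T>0$ such that (0.1) has a unique solution in a Bourgain space $X^{s,b}[-T,T]\subset C([-T,T],H^s)$, depending continuously on $u_0$ in the ball. The sign of $\kappa$ is irrelevant here. Regular solutions belong to this class.

**(F3)** [Cal] On the line, $\|[\vartheta,|D|]\|_{L^2\to L^2}\lesssim\|\vartheta'\|_{L^\infty}$.

If $\|f\|^2\le M_0<M_*$, the definition of $M_*$ gives $c_0\in(0,1]$ with
$$\||D|^{1/2}f\|^2+\frac\kappa2\mathcal D(f)\ge c_0\||D|^{1/2}f\|^2 . \tag{0.2}$$
The scaling $u\mapsto\ell^{3/2}u(\ell t,\ell x)$ preserves the mass and replaces $m$ by $\ell m$. Since $\bar u(-t)$ is again a solution, we only consider $t\ge0$.

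We write $D=-i\nabla$, $(f,h)=\int f\bar h$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$b(\xi)=\sqrt{m^2+|\xi|^2}-|\xi|,\qquad 0\le b(\xi)\le\min(m,m^2/|\xi|).$$
The letters $K,L,N,\nu$ denote powers of $2$.

## 1 Nonlinear estimates

Let $P_K$, $K\ge1$, be inhomogeneous Littlewood–Paley projections on $\mathbb R^3$, and write $u_K=P_Ku$. For an interval $I$ of length at most $\tau\le1$, and $0<\theta\le1$, put
$$\|f\|_{Y(I)}=\|f\|_{L^\infty L^2}+\|(i\partial_t-|D|)f\|_{L^1L^2},\qquad S(\nu,K)^2=\nu K(\tau\nu^2/K)^\theta .$$

**Proposition 1.1** *Let $f_1,f_2$ have frequencies $K\ge L$ and $Y(I)$-norms at most $1$. Put $F=P_\nu(f_1\bar f_2)$. If $\nu\ll K$, then $F=0$ unless $L\sim K$, and*
$$\|F\|_{L^2L^2}\lesssim S(\nu,K),\qquad \|F\|_{L^1L^\infty}\lesssim S(\nu,K)^2 .$$
*If $\nu\sim K$, then*
$$\|F\|_{L^2L^2}\lesssim S(L,L),\qquad \|F\|_{L^1L^\infty}\lesssim S(K,K)S(L,L).$$

**Remark:** This is a short-time version of the cube-localized Strichartz estimates of Klainerman and Tataru [KT].

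**Proof:** Decompose frequency space into cubes $c$ of side $\nu\le K$, with projections $P_c$. For $K>1$, the kernel of $e^{-it|D|}$ smoothly localized to $c\cap\{|\xi|\sim K\}$ is $O(\nu^3\langle t\nu^2/K\rangle^{-1})$. This follows by stationary phase in the angular variables if $|x|\ge|t|/2$, and by a radial integration by parts otherwise. For $K=1$ and $|t|\le1$ the same bound is trivial.

The integral of this bound over $|t|\le\tau$ is $O(S(\nu,K)^2)$. A $TT^*$ argument, Duhamel's formula and Minkowski's inequality give
$$\sum_c\|P_cf_1\|^2_{L^2L^\infty}\lesssim S(\nu,K)^2,\qquad\sum_c\|P_cf_1\|^2_{L^\infty L^2}\lesssim1,$$
and similarly for $f_2$. If $\nu\ll K$, only cubes at distance $O(\nu)$ interact, and we apply the inequalities of Hölder and Cauchy–Schwarz. If $\nu\sim K$, we use cubes of side $K$ for $f_1$ and of side $L$ for $f_2$. ∎

We now turn to radial solutions. The map $u\mapsto w(x)=\sqrt{2\pi}\,x\,u(|x|)$ is unitary onto the odd functions in $L^2(\mathbb R)$. It turns radial Fourier multipliers into the corresponding even ones. Let $1_r$ be the characteristic function of $(-r,r)$. By Newton's theorem, (0.1) becomes
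$$iw_t=(|D|+b(D))w+\kappa Vw,\qquad V(t,x)=\int_0^\infty1_r(x)M(t,r)\frac{dr}{r^2}, \tag{1.1}$$
where $M(t,r)=\int_{-r}^r|w(t)|^2dx$. In particular
$$|xV|\le\|w\|^2,\qquad |x^2V_x|\le\|w\|^2. \tag{1.2}$$

Choose a real $\psi\in C_0^\infty$ supported in $[1/2,2]$ such that $\psi_K(\xi)=\psi(\xi/K)$ satisfies $\sum_K\psi_K(\xi)^2=1$ for $\xi>0$. In the radial setting $K$ and $L$ run over all of $2^{\mathbb Z}$. Put $z_K=\psi_K(D)w$, so that $\|w\|^2=2\sum\|z_K\|^2$.

Let $\varphi_K$ be the convolution kernel of $\psi_K(D)$, and set
$$q_K(\sigma,x)=\varphi_K(x-\sigma)-\varphi_K(x+\sigma),\qquad p^n_K(x)=K\langle Kx\rangle^{-n}.$$
For every $n$ we have
$$|q_K(\sigma,x)|\lesssim\min(1,K|\sigma|)\,p_K^n(|x|-|\sigma|). \tag{1.3}$$
For odd $F$ we have $\psi_K(D)F(x)=\frac12\int q_K(\sigma,x)F(\sigma)d\sigma$. Moreover $w(\sigma)=\sum_L\int\overline{q_L(\sigma,y)}z_L(y)dy$. Hence
$$\psi_K(D)(1_rw)=\mathbf 1_{Kr\ge1}\,1_rz_K+\sum_L\Gamma_{K,L,r}z_L, \tag{1.4}$$
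where $\Gamma_{K,L,r}$ has the kernel
$$\Gamma(x,y)=\frac12\int q_K(\sigma,x)\overline{q_L(\sigma,y)}\big(1_r(\sigma)-\mathbf 1_{Kr\ge1}1_r(x)\big)d\sigma .$$
Its size is governed by
$$k=k(K,L,r)=\frac{\min(1,Kr)\min(1,Lr)}{\max(1,Kr,Lr)} .$$
Each of $(Kr)^{\pm1}$, $(Lr)^{\pm1}$, $(K/L)^{\pm1}$ is at most $1/k$. For $a>0$,
$$\sum_{K,L}k^a\lesssim1,\qquad\int_0^\infty k^a\frac{dr}r\lesssim\min\Big(\frac KL,\frac LK\Big)^a\Big(1+\Big|\log\frac KL\Big|\Big). \tag{1.5}$$

**Proposition 1.2** *For every $n$,*
$$|\Gamma(x,y)|\lesssim rk\;p_K^n(|x|-r)\,p_L^n(|y|-r).$$

**Proof:**

**Case a:** $Kr<1$ and $Lr<4$. The integral runs over $|\sigma|<r$, and (1.3) gives the claim.

**Case b:** $Kr\ge1$ and $L<4K$. The integrand vanishes unless $r$ lies between $|\sigma|$ and $|x|$. In that case (1.3) gives
$$|q_K(\sigma,x)|\lesssim p^n_K(|x|-r)\langle K(|\sigma|-r)\rangle^{-n-3},$$
$$|q_L(\sigma,y)|\lesssim\min(1,Lr)\,p_L^n(|y|-r)\langle K(|\sigma|-r)\rangle^{n+1}.$$
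Integration produces the factor $K^{-1}\min(1,Lr)\sim rk$.

**Case c:** In the remaining case $L\ge4K$ and $Lr\ge4$. The two functions of $\sigma$ are orthogonal, so we may replace $\mathbf 1_{Kr\ge1}1_r(x)$ by $1_r(y)$. Now argue as in case b with $(K,x)$ and $(L,y)$ interchanged. ∎

Inserting (1.4) into (1.1), we obtain transport equations
$$(\partial_t+\partial_x)z_K=-i\kappa W_Kz_K-i\kappa f_K-ib(D)z_K, \tag{1.6}$$
where
$$W_K=\int_{1/K}^\infty1_r\,M(t,r)\frac{dr}{r^2},\qquad f_K=\sum_L\int_0^\infty\Gamma_{K,L,r}z_L\,M(t,r)\frac{dr}{r^2}.$$
Pairing (1.4) with $z_K$ and summing gives
$$M(t,r)=2\sum_{Kr\ge1}\|1_rz_K\|^2+2\sum_{K,L}(\Gamma_{K,L,r}z_L,z_K). \tag{1.7}$$

We estimate solutions of (1.6) in the norm
$$\|z\|_{X(I)}=\big\|\sup_{t\in I}|z(t,a+t)|\big\|_{L^2_a},$$
which dominates the norms of $L^\infty_tL^2_x$ and $L^\infty_xL^2_t$. Suppose $(\partial_t+\partial_x)z=iWz+F_1+F_2$ with $W$ real, and let $t_0$ be the left endpoint of $I$. Integration along characteristics and Minkowski's inequality show
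$$\|z\|_{X(I)}\le\|z(t_0)\|+\|F_1\|_{L^1_xL^2_t}+\|F_2\|_{L^1_tL^2_x}. \tag{1.8}$$
Finally, the averages $[z]_{K,r}(t)=\int p_K^2(|y|-r)|z(t,y)|dy$ satisfy, for $|I|\le\tau$,
$$\|[z]_{K,r}\|_{L^\infty(I)}\lesssim K^{1/2}\|z\|_{L^\infty L^2},\qquad\|[z]_{K,r}\|_{L^2(I)}\lesssim\min(1,K\tau)^{1/2}\|z\|_{X(I)}. \tag{1.9}$$

## 2 Energy bounds for general data

In this section $1/4<s<1/2$, $m\le1$ and $N$ is large. Put $g(\xi)=|\xi|g_0(|\xi|/N)$, where $g_0$ is smooth and nonincreasing, $g_0=1$ on $[0,2]$, and $g_0(r)=r^{2s-1}$ for $r\ge4$. With $\gamma(\xi)=|\xi|-g(\xi)$ define
$$\mathcal E(u)=E(u)-(\gamma(D)u,u)=((g+b)(D)u,u)+\frac\kappa2\mathcal D(u).$$
Let $u$ be a regular solution of mass at most $M_0<M_*$, and suppose that
$$(g(D)u,u)\le C_0\quad\text{on }I. \tag{2.1}$$
Constants in this section may depend on $s,\theta,M_0,C_0$, but not on $N$. We have
$$\|u_K\|\lesssim a_K:=K^{-1/2}\max(1,K/N)^{1/2-s}.$$
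Note that $K^{1/2}a_K$ is nondecreasing, while $K^sa_K$ is nonincreasing and at most $1$.

**Lemma 2.1** *There is $\tau>0$, independent of $N$, such that $\|u_K\|_{Y(I)}\lesssim a_K$ if $|I|\le\tau$.*

**Proof:** Let $Z=\sup_K\|u_K\|_{Y(I)}/a_K$ and $\rho_\nu=P_\nu|u|^2$. We sum the estimates of Proposition 1.1 and its proof, using $2s>1/2$. This gives
$$\|P_{\le\nu}u\|_{L^2L^\infty}\lesssim Z\tau^{\theta/2}\nu^{1+\theta/2}a_\nu,\qquad\|\rho_\nu\|_{L^2L^2}\lesssim Z^2\tau^{\theta/2}\nu^{1+\theta/2}a_\nu^2, \tag{2.2}$$
$$\|\rho_\nu\|_{L^1L^\infty}\lesssim Z^2\tau^\theta\nu^{1+2\theta}\sum_{K\gtrsim\nu}K^{1-\theta}a_K^2 . \tag{2.3}$$
For $\nu\ge2$, $V_\nu=P_\nu V$ obeys the bounds of $\nu^{-2}\rho_\nu$. Also $\|V_1\|_{L^\infty}\lesssim\|u\|^2$.

Take $\theta=1/2$. Then (2.3) implies $\|V\|_{L^1L^\infty}\lesssim Z^2\tau^{1/2}$, which suffices to estimate $P_K(Vu)$ for $K<32$. For $K\ge32$ we split $V$ at frequency $K/16$ and use (2.2):
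$$\|P_K(Vu)\|_{L^1L^2}\lesssim Za_K\|V\|_{L^1L^\infty}+\sum_{\nu\ge K/8}\|V_\nu\|_{L^2L^2}\|P_{\le64\nu}u\|_{L^2L^\infty}\lesssim Z^3\tau^{1/2}a_K.$$
Thus $Z\lesssim1+\tau^{1/2}Z^3$. Since $u$ is regular, $Z$ depends continuously on the right endpoint of $I$, and the claim follows for small $\tau$. ∎

**Proposition 2.1** *Let $0<\theta<4s-1$ and $|I|\le\tau$. Then $\mathcal E(u)$ varies on $I$ by $O(N^{\theta-1})$, and*
$$c_0(g(D)u,u)\le\mathcal E(u)+O(N^{-1/4}). \tag{2.4}$$

**Proof:** The quadrilinear form associated with $\mathcal D$ is bounded on $H^{1/4}$, by the Hardy–Littlewood–Sobolev and Sobolev inequalities. Since $\|u-P_{\le N}u\|_{H^{1/4}}\lesssim N^{-1/4}$, (2.4) follows from (0.2) applied to $P_{\le N}u$.

Conservation of $E$ shows that, up to a fixed sign, $\frac d{dt}\mathcal E(u)$ equals $\int VJ(u,u)dx$, where
$$J(f,h)=i\big(\bar h\,\gamma(D)f-f\,\overline{\gamma(D)h}\big).$$
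We have $J(u_K,u_L)=0$ unless $\max(K,L)\gtrsim N$.

Moreover, $P_\nu J(u_K,u_L)$ is a superposition, with total weight $O(\nu)$, of the expressions $P_\nu(u_K(\cdot-y)\bar u_L(\cdot-y'))$. This is clear if $\nu\sim\max(K,L)$. If $\nu\ll K\sim L$, it follows from the symbol bounds
$$|\partial_\xi^\alpha\partial_\zeta^\beta(\gamma(\xi)-\gamma(\xi-\zeta))|\lesssim\nu K^{-|\alpha|}\nu^{-|\beta|}\qquad(|\xi|\sim K,\ |\zeta|\lesssim\nu).$$
So Proposition 1.1 applies to $J_\nu=P_\nu J(u,u)$ with an extra factor $\nu$. It remains to sum the integrals of $V_\nu J_{\nu'}$ over $\nu'\sim\nu$.

**Case a:** $\nu\gtrsim N$. By (2.2) and its analogue for $J_\nu$, the contribution is
$$\lesssim\sum_{\nu\gtrsim N}\nu^{1+\theta}a_\nu^4\lesssim N^{\theta-1},$$
because $1+\theta<4s$.

**Case b:** $\nu\ll N$. Only $K\sim L\gtrsim N$ contribute to $J_\nu$. Hence
$$\|J_\nu\|_{L^\infty L^1}\lesssim\nu N^{-1},\qquad\|J_\nu\|_{L^2L^2}\lesssim\nu^{3/2+\theta}N^{-(1+\theta)/2}.$$
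The first bound settles $\nu=1$. For $\nu\ge2$ write $\rho_\nu=\rho'+\rho''$, where $\rho'$ collects the pairs of frequencies at most $N$. Proposition 1.1 gives
$$\|\rho'\|_{L^1L^\infty}\lesssim\nu^{1+\theta},\qquad\|\rho''\|_{L^2L^2}\lesssim\nu^{1/2+\theta}N^{-(1+\theta)/2}.$$
The contribution of $\nu$ is therefore $O(\nu^\theta/N)$, and the sum is $O(N^{\theta-1})$. ∎

## 3 Bounds for the difference of radial solutions

From here through section 5, constants may depend on a bound $M_0$ for the mass. Quantities belonging to a second solution $\tilde w$ carry a tilde.

**Proposition 3.1** *There is $\eta_0=\eta_0(M_0)>0$ with the following property. Let $w,\tilde w$ be regular solutions of (1.1), with parameters $m,\tilde m\le1$ and masses at most $M_0$. Assume*
$$M(t,1),\ \tilde M(t,1)\le\eta_0\quad(0\le t\le T),\qquad\delta:=\|w(0)-\tilde w(0)\|+|m-\tilde m|\le1 .$$
*Then for $0\le t\le T$, $0\le s<1/2$ and even $\chi\in C_0^\infty(\mathbb R)$,*
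$$\|w(t)\|_{H^s}\le C\|w(0)\|_{H^s}, \tag{3.1}$$
$$\|w(t)-\tilde w(t)\|_{H^{-1}}+\Big(\sum_K\big(\|z_K(t)\|-\|\tilde z_K(t)\|\big)^2\Big)^{1/2}\le C\delta, \tag{3.2}$$
$$\Big|\int\chi\,(|w(t)|^2-|\tilde w(t)|^2)dx\Big|\le C\delta^{2/3}. \tag{3.3}$$
*The constants depend only on $M_0$, $s$, $\chi$ and an upper bound for $T$.*

**Proof:** Divide $[0,T]$ into intervals $I=[t_0,t_1]$ of length at most $\tau\le1/16$, where $\tau$ will be chosen small.

**Step 1: a single solution.** We use Proposition 1.2 and (1.9). For $r\le1$ we have $M(t,r)\le\eta_0$. For $r\ge1$ we have $(L\tau)^{1/2}\le\tau^{1/2}k^{-1/2}$. Therefore
$$\|f_K\|_{L^1_xL^2_t}\lesssim\sum_LA_{KL}\|z_L\|_{X(I)},\qquad A_{KL}=\int_0^\infty(\eta_0k+\tau^{1/2}k^{1/2})\frac{dr}r .$$
By (1.5) and Schur's test, $A$ has norm at most $C\eta_0+C_s\tau^{1/2}$ on $\ell^2$ with weight $\langle K\rangle^s$. All norms involved are finite for regular solutions. So for small $\eta_0$ and $\tau$, (1.6) and (1.8) give
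$$\sum_K\langle K\rangle^{2s}\|z_K\|^2_{X(I)}\lesssim\|w(t_0)\|_{H^s}^2 . \tag{3.4}$$
Iteration proves (3.1). Below we use (3.4) with $s=0$, where the right-hand side is $O(1)$ on every interval.

**Step 2: removal of the relative phase.** Define
$$\epsilon(t)=\sup_{r>0}r^{-1/2}\|(M-\tilde M)(\cdot,r)\|_{L^2(0,t)}<\infty,$$
$$\beta_K(t,x)=\kappa\int_0^t(W_K-\tilde W_K)(t',x-t+t')dt',\qquad\zeta_K=z_K-e^{-i\beta_K}\tilde z_K .$$
The set of $t'\in[0,t]$ with $|x-t+t'|<r$ has measure at most $\min(2r,t)$. Replacing $x$ by $y$ changes it by a set of measure $O(\min(r,|x-y|))$. The Cauchy–Schwarz inequality in $t'$, followed by integration in $r$, gives
$$|\beta_K(t,x)|\lesssim\epsilon(t)\log(2+Kt), \tag{3.5}$$
$$|\beta_K(t,x)-\beta_L(t,y)|\lesssim\epsilon(t)\big(|\log(K/L)|+\log(2+K|x-y|)\big). \tag{3.6}$$
Write $\epsilon=\epsilon(t_1)$. Since $|x-y|\le2r+||x|-r|+||y|-r|$, Proposition 1.2 and (3.6) imply on $I$
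$$|\Gamma(x,y)|\,|\beta_K(x)-\beta_L(y)|\lesssim\epsilon\,rk\log(2/k)\;p_K^2(|x|-r)\,p_L^2(|y|-r). \tag{3.7}$$

By (1.6),
$$(\partial_t+\partial_x+i\kappa W_K)\zeta_K=-i\kappa(f_K-e^{-i\beta_K}\tilde f_K)-i\big(b(D)z_K-e^{-i\beta_K}\tilde b(D)\tilde z_K\big).$$
In the first difference we insert
$$|z_L(y)-e^{-i\beta_K(x)}\tilde z_L(y)|\le|\zeta_L(y)|+|\beta_K(x)-\beta_L(y)|\,|\tilde z_L(y)| . \tag{3.8}$$
The term containing $M-\tilde M$ is estimated by
$$\|(M-\tilde M)[\tilde z_L]_{L,r}\|_{L^2(I)}\lesssim\epsilon(Lr)^{1/2}\|\tilde z_L\|_{X(I)}\le\epsilon k^{-1/2}\|\tilde z_L\|_{X(I)}.$$
Together with (3.7) this yields
$$\|f_K-e^{-i\beta_K}\tilde f_K\|_{L^1_xL^2_t}\lesssim\sum_LA_{KL}\|\zeta_L\|_{X(I)}+\epsilon\sum_L\|\tilde z_L\|_{X(I)}\int_0^\infty k^{1/2}\frac{dr}r .$$

At frequency $K$, $b(D)$ acts by convolution with a kernel of size $O(p_K^3)$. Also $|b-\tilde b|\le|m-\tilde m|$. By (3.6) and (3.8), the second difference has $L^2_x$-norm $\lesssim\|\zeta_K\|+(\epsilon+\delta)\|\tilde z_K\|$.

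Put $Z_I^2=\sum_K\|\zeta_K\|_{X(I)}^2$ and $Z(t)^2=\sum_K\|\zeta_K(t)\|^2$. From (1.8), (1.5) and (3.4) we conclude
$$Z(t_1)\le Z_I\le2Z(t_0)+C(\epsilon+\delta). \tag{3.9}$$

**Step 3: the local mass.** We claim that for all $r>0$
$$r^{-1/2}\|(M-\tilde M)(\cdot,r)\|_{L^2(I)}\lesssim(\eta_0^{1/2}+\tau^{1/16})(Z_I+\epsilon). \tag{3.10}$$
Splitting $w$ at $|x|=1$ and using the decay of $\varphi_K$ gives
$$\sum_{K\ge K_1}\|1_{1/2}z_K(t)\|^2\lesssim\eta_0+K_1^{-2}\qquad(K_1\ge1), \tag{3.11}$$
and the same holds for $\tilde z_K$. Now subtract the identities (1.7) for $w$ and $\tilde w$.

In the first sum of (1.7) the phase drops out:
$$\big||z_K|^2-|\tilde z_K|^2\big|\le|\zeta_K|(|z_K|+|\tilde z_K|).$$
The $L^2(I)$-norm of $(\sum_K\|1_r\zeta_K\|^2)^{1/2}$ is $O(\min(r,\tau)^{1/2}Z_I)$. This suffices if $r\ge\tau^{1/2}$. If $r<\tau^{1/2}$, the other factor is $O(\eta_0^{1/2}+r)$ by (3.11).

By (3.7), each term in the difference of the second sums is bounded by a constant times
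$$rk\log(2/k)\Big([z_K]_{K,r}[\zeta_L]_{L,r}+[\tilde z_L]_{L,r}[\zeta_K]_{K,r}+\epsilon[\tilde z_K]_{K,r}[\tilde z_L]_{L,r}\Big).$$
In each product estimate the first average in $L^\infty(I)$ and the second in $L^2(I)$. By (1.9) the result is
$$\lesssim r^{1/2}k^{1/2}\log(2/k)\,(Z_I+\epsilon).$$
There is an additional small factor. We describe it for the first product; the other two are treated alike.

- If $r\ge\tau^{1/2}$, (1.9) supplies the factor $\min(1,L\tau)^{1/2}\le(L\tau)^{1/8}\le\tau^{1/16}k^{-1/8}$.
- If $r<\tau^{1/2}$, (3.11) and the decay of $p_K^2$ improve the bound for $[z_K]_{K,r}$ by the factor $\eta_0^{1/2}+\min(1,K^{-1})\le\eta_0^{1/2}+\tau^{1/16}k^{-1/8}$.

Since $\sum_{K,L}k^{3/8}\log(2/k)\lesssim1$, (3.10) follows.

**Step 4: conclusion.** By (3.10),
$$\epsilon(t_1)\le\epsilon(t_0)+C(\eta_0^{1/2}+\tau^{1/16})(Z_I+\epsilon(t_1)).$$
For small $\eta_0$ and $\tau$, this and (3.9) give $Z(t_1)+\epsilon(t_1)\le C(Z(t_0)+\epsilon(t_0)+\delta)$. Iterating, we obtain $Z(t)+\epsilon(t)\le C_T\delta$ on $[0,T]$. Together with (3.5) this proves (3.2).

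The integral in (3.3) equals $F(t)=-\int_0^\infty\chi'(r)(M-\tilde M)(t,r)dr$. Thus $|F(0)|+\|F\|_{L^2(0,T)}\le C\delta$. The commutator $[\sqrt{m^2+D^2},\chi]$ is bounded on $L^2$, so $F$ has a bounded derivative. These facts imply $|F|\le C\delta^{2/3}$. ∎

## 4 Energy bounds near a light cone

The part of $z_K$ on the negative half-line is an incoming wave. It can be estimated without any smallness assumption.

**Lemma 4.1** *For a regular solution, $t_0\le t_1$ and $KR\ge1$,*
$$\|z_K(t_1)\|_{L^2(x\le-R)}\le\|z_K(t_0)\|+\frac C{KR}+\frac{Cm^2(t_1-t_0)}K .$$

**Proof:** For $|x|\ge1/K$ we have $W_K=V$, so
$$f_K(x)=\frac12\int q_K(\sigma,x)(V(\sigma)-V(x))w(\sigma)d\sigma .$$
By (1.2), $|V(\sigma)-V(x)|\lesssim||\sigma|-|x||/|\sigma x|$. Also
$$\min(1,K|\sigma|)/|\sigma|\lesssim|x|^{-1}\langle K(|x|-|\sigma|)\rangle .$$
Hence (1.3) and Young's inequality give $\|f_K(t)\|_{L^2(|x|\ge r)}\lesssim K^{-1}r^{-2}$ for $Kr\ge1$. Now integrate (1.6) along characteristics. Those ending in $x\le-R$ at time $t_1$ lie in $x\le-R-(t_1-t)$ at time $t$. ∎

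Next let $P_\pm$ project onto $\pm\xi>0$, and put $z=P_+w$, so that $w(x)=z(x)-z(-x)$. For real $\phi$ let
$$B_\phi=\tfrac12(\phi D+D\phi)=\phi D-\tfrac i2\phi_x.$$
Fix an even $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Put $G(a)=\chi(a/R)^2$, $\phi(t,x)=G(t-x)$ and
$$Q(t)=2(B_\phi z,z)+\frac\kappa2G(t)\mathcal D(w).$$

**Proposition 4.1** *Let $w$ be a regular solution with $m=0$ and mass at most $M_0<M_*$. Then*
$$|Q'(t)|\lesssim R^{-2},\qquad M(0,r)\lesssim r\big(|Q(0)|+R^{-1}\big)\quad(r\le R/2).$$

**Remark:** For constant $G$ the first statement reduces to conservation of energy, and for linear $G$ to the virial identity. This is why only $G''$ enters the bound.

**Proof:** If $\xi\xi'<0$, then $|\xi|+|\xi'|=|\xi-\xi'|$. Young's inequality therefore gives, for $a,a'\ge0$,
$$\||D|^aP_\mp\,\vartheta\,|D|^{a'}P_\pm\|_{L^2\to L^2}\lesssim\||\xi|^{a+a'}\hat\vartheta\|_{L^1}. \tag{4.1}$$
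Since $z_t+z_x=-i\kappa P_+(Vw)$ and $\phi_t+\phi_x=0$,
$$\frac d{dt}2(B_\phi z,z)=-4\kappa\,\mathrm{Im}(B_\phi z,Vw)+4\kappa\,\mathrm{Im}(P_-B_\phi z,Vw).$$
Only the odd part of $P_-B_\phi z$ contributes to the last term. By (1.2), Hardy's inequality and (4.1), that term is bounded by $C\|DP_-B_\phi z\|\lesssim R^{-2}$.

In the first term we expand
$$\phi=G(t)-G'(t)x+h,\qquad |h|\lesssim x^2R^{-2},\quad|h_x|\lesssim|x|R^{-2}.$$
By (1.2), $hV$ is bounded and $|(hV)_x|+|h_xV|\lesssim R^{-2}$. Since $DP_+=\frac12(D+|D|)$, (F3) gives
$$|\mathrm{Im}(B_hz,Vw)|\lesssim|([hV,DP_+]w,w)|+R^{-2}\lesssim R^{-2}.$$

The operators $|D|$ and $B_x$ commute with reflection, and $Vw$ is odd. Consequently
$$4\,\mathrm{Im}(Dz,Vw)=2\,\mathrm{Im}(|D|w,Vw)=\frac12\frac d{dt}\mathcal D(w),$$
$$4\,\mathrm{Im}(B_xz,Vw)=2\,\mathrm{Im}(B_xw,Vw)=\int xV_x|w|^2dx=-\frac12\mathcal D(w).$$
The last equality uses $xV_x=-M(t,|x|)/|x|$. So the affine part of $\phi$ contributes exactly $-\frac\kappa2\frac d{dt}(G\mathcal D)$. This proves the bound on $Q'$.

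At $t=0$ we have $B_\phi=\chi_RD\chi_R$, where $\chi_R=\chi(\cdot/R)$. Let $H=\||D|^{1/2}(\chi_Rw)\|^2$. As $\chi_Rw$ is odd, $H=2\||D|^{1/2}P_+(\chi_Rw)\|^2$. By (4.1), $P_-(\chi_Rz)$ and $P_+(\chi_Rz)-P_+(\chi_Rw)$ are $O(R^{-1/2})$ in $\dot H^{1/2}$. Thus
$$2(B_\phi z,z)\ge(1-c_0/2)H-C/R .$$
The kernel of $\mathcal D$ is $1/\max(|x|,|y|)$, so $\mathcal D(w)=\mathcal D(\chi_Rw)+O(1/R)$. Now (0.2) gives $H\lesssim|Q(0)|+1/R$. Finally, $M(0,r)\lesssim rH$ for $r\le R/2$, by the embedding $\dot H^{1/2}(\mathbb R^3)\subset L^3(\mathbb R^3)$. ∎

## 5 Removal of the rough part

**Proposition 5.1** *Let $\mathcal U$ be a set of regular radial data which is relatively compact in $L^2$ and satisfies $\sup_{\mathcal U}\|u_0\|^2<M_*$. For all $T,\eta>0$ there is $r_0>0$ such that every solution with data in $\mathcal U$ satisfies*
$$M(t,r_0)\le\eta\qquad(0\le t\le T).$$

**Proof:** Fix $M_0$ strictly between the supremum and $M_*$. We may assume $\eta\le\eta_0/2$.

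Suppose the claim fails. By continuity in $r$, there are solutions and radii $r_j\to0$ such that $\max_{[0,T]}M_j(t,r_j)=\eta$. Let the maximum be attained at $t_j$. Translate $t_j$ to $0$ and rescale with $\ell_j=r_j/2$. We obtain solutions $w$, whose index we suppress, with parameter $m_j=m\ell_j$ and
$$M(t,2)\le\eta\quad\text{on }[-T_j,0],\qquad M(0,2)=\eta,\qquad T_j=t_j/\ell_j. \tag{5.1}$$
Both $m_j$ and $m_j^2T_j$ tend to zero. By relative compactness of $\mathcal U$, for each fixed $c>0$,
$$\|\mathbf 1_{|D|\ge c}\,w(-T_j)\|\to0 . \tag{5.2}$$

Fix a dyadic $R\ge8$ and a small $\delta>0$, and put $t_*=-\min(T_j,3R)$. For large $j$ we construct a regular solution $\tilde w$ with $\tilde m=0$ such that
$$\|w(t_*)-\tilde w(t_*)\|+m_j\le\delta,\qquad\tilde M(0,4)\le C/R, \tag{5.3}$$
where $C$ depends only on $M_0$. For small $\delta$ the first inequality keeps the mass of $\tilde w$ below $M_0$. So $\tilde w$ exists globally by (F1).

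**Case a:** $T_j\le3R$. Take $\tilde w(t_*)=\mathbf 1_{|D|\le1/R}\,w(t_*)$. The first part of (5.3) follows from (5.2). The energy of $\tilde w$ is $O(1/R)$. Its conservation, (0.2) and the Sobolev embedding give the second part.

**Case b:** $T_j>3R$. At time $t_*=-3R$ define
$$y=\sum_{K>N}\psi_K(D)(\mathbf 1_{x\le-R}\,z_K),\qquad\tilde w(t_*,x)=w(t_*,x)-y(x)+y(-x).$$
This datum is odd and belongs to $H^\infty$. By Lemma 4.1 and (5.2),
$$\limsup_{j\to\infty}\|y\|\lesssim(NR)^{-1}.$$
Choosing first $N$ and then $j$ large gives the first part of (5.3).

We have $P_+\tilde w(t_*)=\sum_Kv_K$, where $v_K=\psi_K(D)h_K$ and
$$h_K=z_K\quad(K\le N),\qquad h_K=\mathbf 1_{x>-R}\,z_K\quad(K>N).$$
For large $j$, Lemma 4.1 gives $\|h_K\|_{L^2(x\le-R)}\lesssim(KR)^{-1}$ for all $K\ge1/R$. Indeed, only the finitely many $K\le N$ need to be checked. By the decay of $\varphi_K$,
$$\|v_K\|_{L^2(x\le-2R)}+K^{-1}\|\partial_xv_K\|_{L^2(x\le-2R)}\lesssim(KR)^{-1}.$$
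This remains true if all $v_K$ with $K<1/R$ are absorbed into $v_{1/R}$.

At time $t_*$ we have $G(t_*)=0$, and $\phi$ is supported in $x\le-2R$. Thus $\|B_\phi v_K\|\lesssim1/R$. Since $B_\phi$ is symmetric, we may always let it act on the lower frequency, and obtain
$$|\tilde Q(t_*)|\lesssim\sum_{1/R\le K\le L}\frac1R\,\frac1{LR}\lesssim\frac1R .$$
Proposition 4.1 gives $|\tilde Q(0)|\lesssim1/R$, and hence the second part of (5.3).

We now compare $w$ and $\tilde w$ on $[t_*,0]$, an interval of length at most $3R$. Apply (3.3) with $1_1\le\chi\le1_2$. As long as $\tilde M(t,1)\le\eta_0$, (5.1) gives
$$\tilde M(t,1)\le\eta+C_R\delta^{2/3}.$$
For small $\delta$ this is less than $\eta_0$, and $\tilde M(t_*,1)<\eta_0$ holds as well. By continuity, Proposition 3.1 applies on the whole interval.

A second application of (3.3), now with $1_2\le\chi\le1_4$, gives
$$\eta=M(0,2)\le\tilde M(0,4)+C_R\delta^{2/3}\le C/R+C_R\delta^{2/3}.$$
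Taking first $R$ large and then $\delta$ small yields a contradiction. ∎

## 6 The global solutions

**Theorem 6.1** *Let $1/4<s<1/2$. Then (0.1) is globally well-posed for $u_0\in H^s(\mathbb R^3)$ with $\|u_0\|^2<M_*$. That is, the local solution of (F2) extends to $u\in C(\mathbb R,H^s)$ and depends continuously on $u_0$ on bounded time intervals. For each $\varepsilon>0$,*
$$\|u(t)\|_{H^s}\le C(1+|t|)^{\frac{s(1-2s)}{4s-1}+\varepsilon},$$
*where $C$ depends only on $s,\varepsilon,m$, a bound for $\|u_0\|_{H^s}$, and a bound $M_0<M_*$ for the mass.*

**Proof:** First let $u_0$ be regular. Put
$$\lambda=N^{(1-2s)/(2s)},\qquad v(t,x)=\lambda^{-3/2}u(t/\lambda,x/\lambda).$$
For large $N$ the new parameter $m/\lambda$ is at most $1$. Since $g(\xi)\lesssim N^{1-2s}|\xi|^{2s}$, both $(g(D)v(0),v(0))$ and $\mathcal E(v(0))$ are bounded by a constant $C_1$ independent of $N$.

Take $C_0=(C_1+2)/c_0$ in (2.1), and let $\theta>0$ be small. As long as (2.1) holds on $[0,t]$, Proposition 2.1 gives
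$$c_0(g(D)v(t),v(t))\le C_1+C(1+t)N^{\theta-1}+CN^{-1/4}.$$
For large $N$ and $t\le N^{1-2\theta}$ the right-hand side is at most $C_1+1$. By continuity, (2.1) holds up to time $N^{1-2\theta}$, and in particular $\|v(t)\|_{H^s}\lesssim1$ there.

Undoing the scaling, we find
$$\|u(t)\|_{H^s}\lesssim\lambda^s=N^{(1-2s)/2}\qquad\text{for }0\le t\le N^{\frac{4s-1}{2s}-2\theta}.$$
The last exponent is positive for small $\theta$, because $s>1/4$. Choosing $N$ in terms of $t$ gives the asserted bound.

A general $u_0$ is the limit in $H^s$ of regular data for which this bound is uniform. Repeated application of (F2) completes the proof. ∎

**Theorem 6.2** *For every $T>0$, the solution map of (0.1) on regular radial data has a unique continuous extension*
$$\{u_0\in L^2_{\rm rad}(\mathbb R^3):\|u_0\|^2<M_*\}\longrightarrow C([-T,T],L^2(\mathbb R^3)).$$
*The resulting functions solve (0.1) in the sense of distributions and conserve the mass. If in addition $u_0\in H^s$ with $0<s<1/2$, then $u$ is the solution of (F2), belongs to $C(\mathbb R,H^s)$, and depends continuously on $u_0$ in $H^s$ on bounded time intervals.*

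**Proof:** Let $u_0^n$ be regular radial data converging to $u_0$ in $L^2$. By Proposition 5.1 there is $r_0>0$ with $M_n(t,r_0)\le\eta_0$ on $[0,T]$ for all $n$. Decrease $r_0$ so that $mr_0\le1$, and rescale it to $1$. Proposition 3.1 then applies to any two solutions with large indices, with uniform constants.

By (3.2), $(w^n)$ is a Cauchy sequence in $C_tH^{-1}$. Also, for large $n_0$ and $n\ge n_0$,
$$\Big(\sum_{K>N}\|z_K^n(t)\|^2\Big)^{1/2}\le\Big(\sum_{K>N}\|z_K^{n_0}(t)\|^2\Big)^{1/2}+C\|u_0^n-u_0^{n_0}\| .$$
The right-hand side is uniformly small if we choose first $n_0$ and then $N$ large. So $(w^n)$ is a Cauchy sequence in $C_tL^2$.

This holds for every approximating sequence. Hence the limit is independent of the sequence and depends continuously on $u_0$. Conservation of mass passes to the limit. So does the equation: since $|x|^{-1}\in L^2+L^\infty$, the map $u\mapsto Vu$ is continuous from $L^2$ to $L^1+L^2$.

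If $u_0\in H^s$, choose $u_0^n\to u_0$ in $H^s$. Then (3.1) bounds $u^n$ uniformly in $C([0,T],H^s)$, and repeated application of (F2) gives the last assertion. ∎

## References

[B] J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity. Int. Math. Res. Not. (1998), 253–283.

[Cal] A. P. Calderón, Commutators of singular integral operators. Proc. Nat. Acad. Sci. USA 53 (1965), 1092–1099.

[Can] T. Candy, Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension. Adv. Differential Equations 16 (2011), 643–666.

[CO] Y. Cho, T. Ozawa, On the semirelativistic Hartree-type equation. SIAM J. Math. Anal. 38 (2006), 1060–1074.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schrödinger equation. Math. Res. Lett. 9 (2002), 659–682.

[FL] J. Fröhlich, E. Lenzmann, Blowup for nonlinear wave equations describing boson stars. Comm. Pure Appl. Math. 60 (2007), 1691–1705.

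[HL] S. Herr, E. Lenzmann, The Boson star equation with initial data of low regularity. Nonlinear Anal. 97 (2014), 125–137.

[HT] S. Herr, A. Tesfahun, Small data scattering for semi-relativistic equations with Hartree type nonlinearity. J. Differential Equations 259 (2015), 5510–5532.

[KM] C. Kenig, F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case. Invent. Math. 166 (2006), 645–675.

[KT] S. Klainerman, D. Tataru, On the optimal local regularity for Yang–Mills equations in $\mathbb R^{4+1}$. J. Amer. Math. Soc. 12 (1999), 93–116.

[L] E. Lenzmann, Well-posedness for semi-relativistic Hartree equations of critical type. Math. Phys. Anal. Geom. 10 (2007), 43–64.

[T] T. Tao, Global well-posedness of the Benjamin–Ono equation in $H^1(\mathbb R)$. J. Hyperbolic Differ. Equ. 1 (2004), 27–49.
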